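\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Reconstruction for an arbitrary regular generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract: }The Funk-Radon transform of every regular generating function on a connected surface is injective and is inverted by a geometrically convergent series. In each dimension $n\geq3$ there is a smooth regular generating function whose transform is not injective.

\section{Introduction}

Palamodov \cite{P1} proved that a function on a surface is recovered by a formula of Radon type from its integrals over the curves of a regular generating function, provided the latter is analytic and a certain kernel $N$ vanishes identically. In \cite{P2} he removed analyticity and treated all dimensions, still under a vanishing condition on the kernel. We find out what follows from regularity alone. In dimension two it gives uniqueness, sharp stability and a reconstruction series, which reduces to Palamodov's formula when $N=0$ (Theorem \ref{R}). The reason is an identity obtained by counting crossings of pairs of curves (Theorem \ref{X}). In every higher dimension regularity does not even give uniqueness (Theorem \ref{C}).

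\section{Curves and operators}

Let $X$ be a connected smooth Riemannian surface with area element $\dd S$, and let $\Sigma=\R\times S^{1}$ with the measure $\dd\lambda\,\dd\varphi$. We consider a generating function $\Phi(x;\lambda,\varphi)=\lambda-\psi(x,\varphi)$, where $\psi$ is real and smooth (its sign is opposite to that in \cite{P1}). A prime on a function denotes its derivative in $\varphi$. As in \cite{P1}, $\Phi$ and $\psi$ are called \textit{regular} if for every $\varphi$ the map
\[
\Gamma_{\varphi}:X\rightarrow\R^{2},\qquad\Gamma_{\varphi}(x)=(\psi(x,\varphi),\psi'(x,\varphi))
\]
is (\textbf{i}) an immersion and (\textbf{ii}) injective. Then $\Gamma_{0}$ identifies $X$ with a plane domain. Define $J>0$ by $|\dd_{x}\psi\wedge\dd_{x}\psi'|=J\,\dd S$.

For a function $f$ with compact support put $f_{\varphi}=(f/J)\circ\Gamma_{\varphi}^{-1}$, extended by zero to $\R^2$. The Funk-Radon transform is
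\[
Mf(\lambda,\varphi)=\int_{X}\delta(\Phi)f\,\dd S=\int_{\psi(x,\varphi)=\lambda}\frac{f\,\dd s}{|\nabla\psi|}=\int_{\R}f_{\varphi}(\lambda,p)\,\dd p .
\]
Thus $Mf(\cdot,\varphi)$ is the density of the image of $f\dd S$ under $\psi(\cdot,\varphi)$. By the last expression $M$ is bounded from $L_{2}(K)$ to $L_{2}(\Sigma)$ for each compact $K\subset X$. Its adjoint is $M^{\ast}g(x)=\int g(\psi(x,\varphi),\varphi)\dd\varphi$, and $M$ extends by duality to distributions with compact support.

Let $\Lambda=|\partial/\partial\lambda|$ be the Fourier multiplier $|t|$ in the variable $\lambda$. It is the convolution with $-\pi^{-1}\operatorname{Re}(\lambda+i0)^{-2}$. Following \cite{P1} we set
\[
N(x,y)=\operatorname{Re}\int_{0}^{2\pi}\frac{\dd\varphi}{(\psi(x,\varphi)-\psi(y,\varphi)+i0)^{2}},\qquad D(x)=\frac{1}{2\pi}\int_{0}^{2\pi}\frac{\dd\varphi}{|\nabla\psi(x,\varphi)|^{2}}
\]
for $x\neq y$, and
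\begin{equation}
Bg(x)=\frac{M^{\ast}\Lambda g(x)}{4\pi D(x)}=-\frac{1}{4\pi^{2}D(x)}(P)\int_{0}^{2\pi}\int_{\R}\frac{g(\lambda,\varphi)}{\Phi^{2}(x;\lambda,\varphi)}\dd\lambda\,\dd\varphi. \label{B}
\end{equation}
The main theorem of \cite{P1} says that $f=BMf$ if $\psi$ is analytic in $x$ and $N=0$.

\section{Main theorem}

Fix a compact set $K\subset X$ and let $\mathcal{H}=L_{2}(K,D\,\dd S)$. Write $B_{K}g$ for the restriction of $Bg$ to $K$, and put $T=B_{K}M$.

\begin{theorem}
\label{R}Let $\Phi$ be an arbitrary regular generating function in $X\times\Sigma$. Then $M$ is injective on distributions with compact support. The operator $T$ is bounded and self-adjoint in $\mathcal{H}$, and there are constants $0<c_{K}\leq C_{K}$ such that
\begin{equation}
c_{K}\Vert f\Vert_{\mathcal{H}}^{2}\leq(Tf,f)_{\mathcal{H}}=\frac{1}{4\pi}\Vert\Lambda^{1/2}Mf\Vert_{L_{2}(\Sigma)}^{2}\leq C_{K}\Vert f\Vert_{\mathcal{H}}^{2}. \label{st}
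\end{equation}
If $0<\tau\leq1/C_{K}$, every $f\in\mathcal{H}$ is reconstructed from $g=Mf$ by
\begin{equation}
f=\tau\sum_{j=0}^{\infty}(\Id-\tau T)^{j}B_{K}g, \label{ser}
\end{equation}
and the error after $m$ terms is at most $(1-\tau c_{K})^{m}\Vert f\Vert_{\mathcal{H}}$. The equation $BM=\Id$ holds if and only if $N=0$. In that case one can take $c_K=C_K=\tau=1$, and only the first term of (\ref{ser}) remains.
\end{theorem}

\textbf{Remark 1.} The case $N=0$ is due to Palamodov \cite{P1,P2}. Beylkin \cite{Be} constructed a parametrix and reduced inversion to a Fredholm equation, which leaves room for a kernel of finite dimension. The kernel is known to be trivial for analytic families and for an open dense set of smooth ones \cite{BQ,FSU,HZ}. In Katsevich's study \cite{Ka} of weighted transforms under conditions (\textbf{i}) and (\textbf{ii}), invertibility is a separate hypothesis, for lack of a general criterion. The new point in Theorem \ref{R} is that the lower bound in (\ref{st}) holds with no exceptions. The passage from this bound to (\ref{ser}) is the usual Richardson iteration.

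\textbf{Remark 2.} The closest uniqueness results for smooth families come from Mukhometov's energy method \cite{Mu}. Assylbekov and Dairbekov \cite{AD} extended it to integrals over general curves with respect to a Finsler arc length. The element $\dd s/|\nabla\psi|$ is such an arc length when the curves $\varphi\mapsto\dd_{x}\psi(x,\varphi)$ are strictly convex ovals around the origin. Condition (\textbf{i}) only says that these curves turn monotonically around the origin. They need not be convex and may turn several times. We also need no boundary conditions, and the level curves of $\psi$ may be disconnected.

\textbf{Proof of Theorem.} We use the estimate (\ref{neg}) of the next Section and the following fact, which goes back to \cite{Be}.

\begin{lemma}
\label{A}The operator $A=M^{\ast}\Lambda M$ is a classical pseudodifferential operator of order $0$ with kernel $-N/\pi$ off the diagonal. Its principal symbol is
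\begin{equation}
a_{0}(x,\xi)=2\pi\sum_{\varphi:\ \dd_{x}\psi(x,\varphi)\in\R\xi}\frac{1}{J(x,\varphi)}>0, \label{sym}
\end{equation}
and the mean of $a_{0}(x,\cdot)$ over the unit circle is $4\pi D(x)$.
\end{lemma}

In particular $A$ maps $L_{2}(X)_{\mathrm{comp}}$ continuously to $L_{2}(X)_{\mathrm{loc}}$. The equation $(Af,f)=\Vert\Lambda^{1/2}Mf\Vert^{2}$, where the scalar product is that of $L_2(X,\dd S)$, extends by continuity from smooth $f$ to this space. Since $BM=A/(4\pi D)$, the operator $T$ is bounded and self-adjoint, and only the first inequality in (\ref{st}) needs a proof.

Regard $X$ as a plane domain. G\aa rding's inequality for an operator of order $0$ with positive principal symbol gives
\begin{equation}
\Vert f\Vert_{L_{2}}^{2}\leq C_{1}(Af,f)+C_{2}\Vert f\Vert_{H^{-1}(\R^{2})}^{2},\qquad f\in L_{2}(K). \label{Ga}
\end{equation}
Choose an open set $\Omega$ with $K\subset\Omega\Subset X$ and a function $\zeta\in C_{0}^{\infty}(\Omega)$ equal to $1$ near $K$. Applying (\ref{neg}) to the test functions $\zeta v$ we find
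\[
\Vert f\Vert_{H^{-1}(\R^{2})}\leq C_{3}\Vert Mf\Vert_{L_{2}(\Sigma)}.
\]
All the functions $q=Mf(\cdot,\varphi)$ are supported in one interval, of length $\ell$ say, so that $|\hat{q}|^{2}\leq\ell\Vert q\Vert^{2}$. The frequencies $|t|\leq\pi/(2\ell)$ therefore carry at most half of $\Vert q\Vert^{2}$, and
\[
\Vert Mf\Vert^{2}\leq\frac{4\ell}{\pi}\Vert\Lambda^{1/2}Mf\Vert^{2}=\frac{4\ell}{\pi}(Af,f).
\]
Substituting in (\ref{Ga}) we obtain (\ref{st}). Now $0\leq\Id-\tau T\leq1-\tau c_{K}$, and the difference between $f$ and the sum of the first $m$ terms of (\ref{ser}) is $(\Id-\tau T)^{m}f$.

If $f$ is a distribution with compact support and $Mf=0$, then $Af=0$. By ellipticity $f$ is smooth, and $f=0$ by (\ref{st}).

If $N=0$, the kernel of $A$ is supported in the diagonal. Having order $0$, the operator $A$ is then the multiplication by a function. This function is the principal symbol, which is thus independent of $\xi$ and equal to its mean $4\pi D$. Hence $BM=\Id$. The converse follows from the expression for the kernel. $\blacktriangleright$

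\textbf{Proof of Lemma.} The kernel of $A$ with respect to $\dd S(y)$ is
\[
\frac{1}{2\pi}\int_{0}^{2\pi}\int_{\R}|t|\exp\big(it(\psi(x,\varphi)-\psi(y,\varphi))\big)\dd t\,\dd\varphi .
\]
For $x\neq y$ the zeros of $\psi(x,\cdot)-\psi(y,\cdot)$ are simple by (\textbf{ii}), so the kernel is smooth there and equals $-N/\pi$. Near the diagonal we use plane coordinates, with $\dd S=w\,\dd x$, and write
\[
\psi(x,\varphi)-\psi(y,\varphi)=\langle x-y,a\rangle,\qquad a=\int_{0}^{1}\partial_{x}\psi(y+s(x-y),\varphi)\dd s .
\]
On the diagonal $|\det(a,a')|=wJ\neq0$. Hence for $y$ close to $x$ the map $(t,\varphi)\mapsto\xi=ta$, $t\neq0$, is a finite covering of $\R^{2}\setminus\{0\}$, and $\dd\xi=|t||\det(a,a')|\dd t\,\dd\varphi$. The kernel with respect to $\dd y$ becomes
\[
\frac{1}{(2\pi)^{2}}\int e^{i\langle x-y,\xi\rangle}\sum_{\varphi:\ a\in\R\xi}\frac{2\pi w(y)}{|\det(a,a')|}\,\dd\xi .
\]
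The amplitude is smooth for $\xi\neq0$ and homogeneous of degree $0$, which gives (\ref{sym}). The covector $\dd_{x}\psi$ turns with angular speed $J/|\nabla\psi|^{2}$, and each $\varphi$ contributes to two opposite directions. So the integral of $a_{0}$ over the unit circle is $4\pi\int|\nabla\psi|^{-2}\dd\varphi=8\pi^{2}D$. $\blacktriangleright$

\section{Counting of crossings}

In this Section we assume only the smoothness needed to state (\textbf{i}): the functions $\psi,\psi'$ and their first derivatives in $x$ are continuous in $X\times S^{1}$.

For $x\neq y$ let $\nu$ be the number of zeros of $\psi(x,\cdot)-\psi(y,\cdot)$, that is, the number of crossings of two graphs in $\Sigma$. The zeros are simple, so $\nu$ is locally constant. The complement of the diagonal in $X\times X$ is connected, hence $\nu$ is the same for all pairs.

Let $\Omega\Subset X$ be open and
\[
P=\sup_{\Omega\times S^{1}}|\psi'|,\qquad G=\sup_{x\in\Omega}\int_{0}^{2\pi}\frac{|\nabla\psi|^{2}}{J}\dd\varphi,\qquad\Pi=\R\times(-P,P)\times S^{1}.
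\]
For $f\in L_{2}(\Omega)$ define a function in $\Pi$ by
\[
U(\lambda,p,\varphi)=\int_{\R}\operatorname{sgn}(p-s)f_{\varphi}(\lambda,s)\,\dd s .
\]

\begin{theorem}
\label{X}Under conditions (\textbf{i}) and (\textbf{ii}), every $f\in L_{2}(\Omega)$ satisfies
\begin{equation}
\Vert U\Vert_{L_{2}(\Pi)}^{2}+2\nu\Big|\int f\,\dd S\Big|^{2}=2P\Vert Mf\Vert_{L_{2}(\Sigma)}^{2}, \label{id}
\end{equation}
and for every $v\in C_{0}^{1}(\Omega)$
\begin{equation}
\Big|\int fv\,\dd S\Big|\leq\frac{\sqrt{2PG}}{4\pi}\Vert Mf\Vert_{L_{2}(\Sigma)}\Vert\nabla v\Vert_{L_{2}(\Omega)}. \label{neg}
\end{equation}
Moreover, a signed measure with compact support in $X$ is determined by its images under the maps $\psi(\cdot,\varphi)$, $\varphi\in S^{1}$.
\end{theorem}

\textbf{Remark 3.} The ingredients of the proof are classical: Crofton's idea of measuring pairs of intersecting lines (see \cite{Sa}), Kac's formula for the number of zeros \cite{Kac}, and the fact that $|a-b|$ is a kernel of negative type \cite{Sch}.

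\textbf{Proof.} Take an even function $\rho\geq0$ in $C_{0}^{\infty}(\R)$ with integral $1$. Put $\rho_{\eps}(s)=\eps^{-1}\rho(s/\eps)$, $\eta_{\eps}=\rho_{\eps}\ast\rho_{\eps}$ and
\[
\nu_{\eps}(x,y)=\int_{0}^{2\pi}\eta_{\eps}(g)|g'|\,\dd\varphi,\qquad g=\psi(x,\cdot)-\psi(y,\cdot).
\]
This function vanishes on the diagonal and tends to $\nu$ elsewhere as $\eps\rightarrow0$.

We first show that $\nu_{\eps}$ is bounded on $\bar{\Omega}\times\bar{\Omega}$ uniformly in $\eps$. Let $d>0$ be the distance between $x$ and $y$. We have $(g,g')=\Gamma_{\varphi}(x)-\Gamma_{\varphi}(y)$, where $\Gamma_{\varphi}$ are injective immersions depending continuously on $\varphi$ in the $C^{1}$ topology. By compactness $cd\leq|g|+|g'|\leq Cd$ with $c>0$, and the functions $g/d$, $g'/d$ form an equicontinuous family. Cut the circle into a fixed finite number of arcs on which the oscillations of $g$ and $g'$ are at most $cd/4$. On each arc either $g'$ has no zeros or $|g|\geq cd/4$. In the first case the arc contributes at most $\int\eta_{\eps}=1$. In the second case the integrand is at most $(4C/c)\sup_{s}|s|\eta_{\eps}(s)$, which is independent of $\eps$.

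Let $\mu$ be a real finite measure in $\Omega$. Define
\begin{align*}
m_{\eps}(\lambda,\varphi)&=\int\rho_{\eps}(\lambda-\psi(x,\varphi))\,\dd\mu(x),\\
U_{\eps}(\lambda,p,\varphi)&=\int\rho_{\eps}(\lambda-\psi(x,\varphi))\operatorname{sgn}(p-\psi'(x,\varphi))\,\dd\mu(x).
\end{align*}
For $|a|,|b|\leq P$ we have
\[
\int_{-P}^{P}\operatorname{sgn}(p-a)\operatorname{sgn}(p-b)\,\dd p=2P-2|a-b| .
\]
Square $U_{\eps}$ and integrate first in $\lambda$ and $p$. This gives
\begin{align}
\Vert U_{\eps}\Vert^{2}&=\iint\int_{0}^{2\pi}\eta_{\eps}(g)(2P-2|g'|)\,\dd\varphi\,\dd\mu(x)\dd\mu(y)\nonumber\\
&=2P\Vert m_{\eps}\Vert^{2}-2\iint\nu_{\eps}\,\dd\mu\,\dd\mu. \label{reg}
\end{align}
By dominated convergence
\begin{equation}
\iint\nu_{\eps}\,\dd\mu\,\dd\mu\rightarrow\nu\left(\mu(X)^{2}-(\mu\otimes\mu)\{x=y\}\right). \label{lim}
\end{equation}
If $\mu=f\dd S$, the diagonal has measure zero, $m_{\eps}\rightarrow Mf$ and $U_{\eps}\rightarrow U$ in $L_{2}$. This proves (\ref{id}) for real $f$. The complex case follows by adding the identities for the real and imaginary parts.

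For $v\in C_{0}^{1}(\Omega)$ put $V(\lambda,p,\varphi)=v(\Gamma_{\varphi}^{-1}(\lambda,p))$, extended by zero. This function has compact support in $\Pi$. Integration by parts in $p$ gives
\[
\lim_{\eps\rightarrow0}\int_{\Pi}U_{\eps}\,\partial_{p}V=-2\int_{0}^{2\pi}\int V(\Gamma_{\varphi}(x),\varphi)\,\dd\mu(x)\dd\varphi=-4\pi\int v\,\dd\mu .
\]
At the point $\Gamma_\varphi(x)$ we have $|\partial_{p}V|=|\dd_x\psi\wedge\dd v|/|\dd_x\psi\wedge\dd_x\psi'|\leq|\nabla\psi||\nabla v|/J$, and $\dd\lambda\,\dd p=J\dd S$. Hence $\Vert\partial_{p}V\Vert^{2}\leq G\Vert\nabla v\Vert^{2}$ and
\begin{equation}
4\pi\Big|\int v\,\dd\mu\Big|\leq\sqrt{G}\,\Vert\nabla v\Vert\,\liminf_{\eps\rightarrow0}\Vert U_{\eps}\Vert. \label{dual}
\end{equation}
By linearity of $U_\eps$ in $\mu$, this argument applies to complex $\mu$ as well. Together with (\ref{id}) it yields (\ref{neg}).

Finally, let all images of a real measure $\mu$ vanish, and choose $\Omega$ containing its support. Then $m_{\eps}=0$, $\mu(X)=0$, and
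\[
(\mu\otimes\mu)\{\psi(x,\varphi)=\psi(y,\varphi)\}=0
\]
for every $\varphi$. Integrate this equation in $\varphi$. A pair $x\neq y$ belongs to the set for only finitely many $\varphi$, so we get $(\mu\otimes\mu)\{x=y\}=0$. By (\ref{reg}) and (\ref{lim}), $\Vert U_{\eps}\Vert\rightarrow0$, and $\mu=0$ by (\ref{dual}). $\blacktriangleright$

\section{Examples}

\textbf{Perturbed lines.} Let $\mathbf{e}(\varphi)=(\cos\varphi,\sin\varphi)$ and $\psi=\langle x,\mathbf{e}(\varphi)\rangle+h(x,\varphi)$ in $X=\R^{2}$, where $h$ is any smooth function with $\sup(|\nabla h|^{2}+|\nabla h'|^{2})<1$. Then $\Gamma_{\varphi}$ is the sum of a rotation and a contraction, so $\psi$ is regular and Theorem \ref{R} applies. No smallness of higher derivatives of $h$ is required.

\textbf{Rescaled lines.} For $\psi=r(\varphi)\langle x,\mathbf{e}(\varphi)\rangle$ with $r>0$, the symbol (\ref{sym}) in the direction $\mathbf{e}(\varphi)$ is $2\pi(r(\varphi)^{-2}+r(\varphi+\pi)^{-2})$. If this function is not constant and $K$ has interior points, $T-\Id$ is not compact. Thus for $N\neq0$ the operator (\ref{B}) need not be a parametrix. The series (\ref{ser}) converges because $T$ is positive definite, however far it is from the identity.

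\textbf{Limits of the theorem.} Condition (\textbf{ii}) cannot be omitted. The function $\psi=\operatorname{Re}(e^{-i\varphi}z^{k})$, $k\geq2$, which generates Cormack's curves in $\mathbb{C}\setminus\{0\}$, satisfies (\textbf{i}), but $M$ annihilates $f(z)-f(e^{2\pi i/k}z)$. The form $\lambda-\psi$ of the generating function cannot be omitted either. If $\Phi=(\lambda-\langle x,\mathbf{e}(\varphi)\rangle)/w$, then $\int\delta(\Phi)f\dd x$ is the line integral with weight $w$, and Boman \cite{Bo} found a smooth positive weight for which it is not injective on $C_{0}^{\infty}$. There is also no support theorem, see Corollary \ref{S}.

\section{Higher dimensions}

Let now $X=\R^{n}$, $\Sigma=\R\times S^{n-1}$, $\sigma=(\lambda,\omega)$ and $\Phi=\lambda-\psi(x,\omega)$. The function $\psi$ is regular if $x\mapsto(\psi,\nabla_{\omega}\psi)\in\R\times\omega^{\perp}$ is an injective immersion for every $\omega$. This is the condition of \cite{P1,P2}, also known as the Bolker condition. We have
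\begin{equation}
Mf(\sigma)=\int\delta(\Phi)f\,\dd x=-\frac{\partial}{\partial\lambda}\int_{\psi(x,\omega)>\lambda}f\,\dd x. \label{half}
\end{equation}

\begin{theorem}
\label{C}For any $n\geq3$ there are a regular function $\psi\in C^{\infty}(\R^{n}\times S^{n-1})$ and a nonzero function $f\in C^{\infty}(\R^{n})$ supported in the closed unit ball such that $Mf=0$ on $\Sigma$. One can take $\psi$ equal to $\langle x,\omega\rangle$ for $|x|\geq1$ and arbitrarily close to $\langle x,\omega\rangle$ in the $C^{1}$ norm.
\end{theorem}

\textbf{Remark 4.} So for $n\geq3$ no reconstruction method covers all regular generating functions, and the generic injectivity of Homan and Zhou \cite{HZ} does not extend to all of them. Examples of non-uniqueness for \textit{weighted} integrals over hyperplanes are due to Boman \cite{Bo} for $n=2$ and to Goncharov and Novikov \cite{GN1,GN2} for $n\geq3$. We borrow from Boman the use of thin oscillating layers with rapidly decreasing amplitudes. Radial functions with quadratic phase are used in \cite{GN2}. In our problem the weight is prescribed, and the cancellation has to come from bending the hyperplanes without loss of regularity.

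The function $f$ will consist of a radial core and infinitely many layers. The integral of a layer over a half-space is cancelled by bending the hyperplane inside the two neighbouring pieces. The core cancels almost all of its own integral, and this is the only step that needs $n\geq3$.

\medskip
\textbf{Bent hyperplanes.} Put $x^{\perp}=x-\langle x,\omega\rangle\omega$. For a function $h\in C^{\infty}(\R^{n}\times\Sigma)$ vanishing for $|x|\geq1$ let
\[
F(\sigma)=\{x;\ \langle x,\omega\rangle+h(x,\sigma)=\lambda\}.
\]
Denote by $\nabla_{F}$ the gradient along $F(\sigma)$. We call $h$ \textit{$\delta$-small} if
\begin{align*}
|h|+|\nabla_{x}h|+|h_{\lambda}|+|\nabla_{\omega}h|+|\nabla_{x}\nabla_{\omega}h|&\leq\delta\quad\text{everywhere},\\
(|x^{\perp}|+|\nabla_{\omega}h|)\,|\nabla_{F}h_{\lambda}|&\leq\delta\quad\text{on each }F(\sigma).
\end{align*}

\begin{lemma}
\label{G}If $h$ is $\delta$-small and $\delta$ is sufficiently small, the equation $\psi=\langle x,\omega\rangle+h(x,\psi,\omega)$ defines a smooth regular function $\psi$. It satisfies $\Vert\psi-\langle x,\omega\rangle\Vert_{C^{1}}=O(\delta)$, and $\{\psi>\lambda\}=\{\langle x,\omega\rangle+h(x,\sigma)>\lambda\}$.
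\end{lemma}

\textbf{Proof.} The map $\lambda\mapsto\lambda-h$ is an increasing diffeomorphism of $\R$. This gives $\psi$ and the last assertion. On $F(\sigma)=\{\psi=\lambda\}$ we have
\[
\nabla_{x}\psi=\frac{\omega+\nabla_{x}h}{1-h_{\lambda}}\neq0,\qquad\nabla_{\omega}\psi=\frac{x^{\perp}+\nabla_{\omega}h}{1-h_{\lambda}},
\]
whence the $C^{1}$ estimate. The set $F(\sigma)$ is a graph over $\omega^{\perp}$ with slope $O(\delta)$. Regard $\nabla_{\omega}\psi$ on this graph as a function of $x^{\perp}\in\omega^{\perp}$. Its differential is $\Id+O(\delta)$ by the two assumed inequalities. Hence it is an injective immersion, and $\psi$ is regular. $\blacktriangleright$

\medskip
For $w\in C_0^\infty(\R^n)$ we use the notation
\[
Hw(\sigma)=\int_{\langle x,\omega\rangle>\lambda}w\,\dd x,\qquad H_{h}w(\sigma)=\int_{\langle x,\omega\rangle+h(x,\sigma)>\lambda}w\,\dd x .
\]
If $\int w\,\dd x=0$, then $Hw(-\sigma)=-Hw(\sigma)$. If in addition $w$ vanishes for $|x|\geq r$, then $Hw$ vanishes for $|\lambda|\geq r$.

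\medskip
\textbf{The layers.} Here $n\geq2$. Let $\eps_{j}=2^{-j}$ and $r_{j}=1-\eps_{j}$. A sequence of numbers or smooth functions indexed by $j$ is called \textit{moderate} if each $C^{m}$ norm is $O(\eps_{j}^{-L})$ for some $L=L(m)$. It is called \textit{negligible} if each $C^{m}$ norm is $O(\eps_{j}^{L})$ for every $L$.

Take three coplanar unit vectors $e_{1},e_{2},e_{3}$ whose axes $\R e_{i}$ meet at angles of $60^{\circ}$. Let $\chi_{i}$ be an even smooth function on $S^{n-1}$, equal to $0$ within $10^{\circ}$ of the axis $\R e_{i}$ and to $1$ at angles of at least $20^{\circ}$ from it. Let $\rho_{1},\rho_{2},\rho_{3}\in C_{0}^{\infty}(0,1/2)$ have disjoint supports, each being equal to $1$ on some interval. Put
\[
w_{j}(x)=\sum_{i=1}^{3}\rho_{i}\Big(\frac{|x|-r_{j}}{\eps_{j}}\Big)\chi_{i}\Big(\frac{x}{|x|}\Big)\sin\frac{\langle x,e_{i}\rangle}{\eps_{j}^{2}} .
\]
This is a moderate sequence of odd functions supported in the shells $r_{j}<|x|<r_{j+1}$. Choose a moderate sequence of even functions $\theta_{j}(\lambda)$, equal to $1$ for $|\lambda|\leq r_{j-2}$ and to $0$ for $|\lambda|\geq r_{j-1}$. Split $Hw_{j}$ into an interior and an exterior part:
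\[
I_{j}=\theta_{j}Hw_{j},\qquad E_{j}=(1-\theta_{j})Hw_{j}.
\]
Then $I_{j}$ is moderate and vanishes for $|\lambda|\geq r_{j-1}$, while $E_{j}$ vanishes for $|\lambda|\geq r_{j+1}$.

\begin{lemma}
\label{L}(a) The sequence $E_{j}$ is negligible.

(b) There are constants $L_{m},C_{m}$ with the following property for all large $j$. If $Y\in C^{\infty}(\Sigma)$ is real, vanishes for $|\lambda|\geq r_{j}$ and satisfies $|Y|\leq\eps_{j}^{L_{0}}$, then there is $t\in C^{\infty}(\Sigma)$ such that the function $h=t(\sigma)w_{j}(x)$ satisfies
\[
H_{h}w_{j}=Hw_{j}+Y,
\]
and $\Vert h\Vert_{C^{m}}\leq C_{m}\eps_{j}^{-L_{m}}\Vert Y\Vert_{C^{m}}$ for each $m\geq1$ with $\Vert Y\Vert_{C^{m}}\leq1$.
\end{lemma}

\textbf{Proof.} (a) By symmetry we may take $\lambda\geq r_{j-2}$. Points of the unit ball with $\langle x,\omega\rangle\geq\lambda$ make an angle $O(\eps_{j}^{1/2})$ with $\omega$. Thus for large $j$ either the $i$-th term of $w_{j}$ vanishes in the half-space, or $\omega$ makes an angle of at least $5^{\circ}$ with $\R e_{i}$. In the latter case integrate by parts in the direction $e_{i}^{\perp}$, whose length is bounded below. There are no boundary terms, and each integration gains a factor $O(\eps_{j})$. Hence $Hw_{j}=O(\eps_{j}^{L})$ for every $L$. A derivative of $Hw_{j}$ in $\lambda$ or $\omega$ is obtained by applying a constant field or a rotation field to $w_{j}$ under the integral. This produces terms of the same kind, up to a fixed power of $\eps_{j}^{-1}$, and the same argument applies.

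(b) We first show that for $|\lambda|\leq r_{j}$
\begin{equation}
\int_{\langle x,\omega\rangle=\lambda}w_{j}^{2}\geq c\,\eps_{j}^{n-1},\qquad c>0. \label{low}
\end{equation}
A ray in the hyperplane starting at $\lambda\omega$ crosses the whole shell along a segment of length at most $(r_{j+1}^{2}-r_{j}^{2})^{1/2}\leq\eps_{j}^{1/2}$. Let $x_{0}$ be a point of this segment. Any vector makes an angle less than $30^{\circ}$ with at most one of the three axes. So there is an $i$ such that both $x_{0}$ and $\omega$ make angles of at least $30^{\circ}$ with $\R e_{i}$. Then, around a suitable point of the segment, the hyperplane contains a ball of radius comparable to $\eps_{j}$ on which $w_{j}=\sin(\eps_{j}^{-2}\langle x,e_{i}\rangle)$. Since $|e_{i}^{\perp}|\geq1/2$, the mean of $w_{j}^{2}$ over this ball tends to $1/2$ uniformly. This proves (\ref{low}).

For a number $t$ with $|t|\leq\eps_{j}^{3}$ put $Q_{j}(t,\sigma)=H_{tw_{j}}w_{j}(\sigma)-Hw_{j}(\sigma)$. For large $j$ we have $|t\nabla w_{j}|\leq1/2$. The substitution $y=x+tw_{j}(x)\omega$ is then a diffeomorphism that turns the domain of $H_{tw_j}$ into a half-space. It shows that $Q_{j}$ is smooth and moderate in $(t,\sigma)$. Further, $Q_{j}(0,\sigma)=0$, and $\partial_{t}Q_{j}(0,\sigma)$ is the integral (\ref{low}). Consequently there is an $L$ such that
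\[
\partial_{t}Q_{j}\geq\eps_{j}^{L}\quad\text{for }|t|\leq\eps_{j}^{L},\ |\lambda|\leq r_{j}.
\]
For $|y|\leq\eps_{j}^{2L+1}$ the equation $Q_{j}(t,\sigma)=y$ has a unique solution $t=\tau_{j}(y,\sigma)$ in this range. By implicit differentiation $\tau_{j}$ is smooth and moderate. It vanishes at $y=0$, so it is the product of $y$ and a moderate function. The function $t(\sigma)=\tau_{j}(Y(\sigma),\sigma)$, extended by zero for $|\lambda|\geq r_j$, has the required properties. $\blacktriangleright$

\medskip
\textbf{The core.}

\begin{lemma}
\label{K}Let $n\geq3$, $0<r<R<1$, $\delta>0$, and let $Y\in C^{\infty}(\Sigma)$ be real and vanish for $|\lambda|\geq r$. There are a smooth function $w_{\ast}$ and a $\delta$-small function $h_{\ast}$, both supported in $|x|<R$, such that
\[
H_{h_{\ast}}w_{\ast}=E_{\ast}-Y,
\]
where $E_{\ast}\in C^{\infty}(\Sigma)$ vanishes for $|\lambda|\geq R$ and $\Vert E_{\ast}\Vert_{C^{2}}\leq\delta$.
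\end{lemma}

\textbf{Proof.} Fix $r<R_{1}<R_{2}<R_{3}<R_{4}<R$. Let $k$ be a large parameter and $\kappa=k^{1/8}$. All constants below are independent of $k$. Put
\[
w_{\ast}(x)=\chi(|x|)\,e^{\kappa(R_{1}^{2}-|x|^{2})}\cos(k|x|^{2}+\vartheta),\qquad\alpha(\lambda)=e^{\kappa(R_{1}^{2}-\lambda^{2})}.
\]
Here $\chi$ is a fixed smooth cut-off, equal to $1$ on $[0,R_{4}]$ and supported in $[0,R)$. The phase $\vartheta$ is chosen so that $\int w_{\ast}\dd x=0$. Then $Hw_{\ast}$ is an odd function of $\lambda$ alone. Let $\theta(\lambda)$ be a smooth even function, equal to $1$ for $|\lambda|\leq R_{2}$ and to $0$ for $|\lambda|\geq R_{3}$. Define
\[
E_{\ast}=(1-\theta)Hw_{\ast},\qquad Z=\theta Hw_{\ast}+Y .
\]
All derivatives of $w_{\ast}$ are $O(k^{-\infty})$ for $|x|\geq R_{2}$. Therefore $\Vert E_{\ast}\Vert_{C^{2}}\rightarrow0$ as $k\to\infty$. It remains to find $h_{\ast}$ with $H_{h_{\ast}}w_{\ast}-Hw_{\ast}=-Z$.

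\textit{Size of $Z$.} Let $z=\kappa-ik$. The integral of $e^{-z|x|^{2}}$ over the hyperplane $\langle x,\omega\rangle=\lambda$ is $(\pi/z)^{(n-1)/2}e^{-z\lambda^{2}}$. For $\lambda\geq0$, a rotation of the contour gives
\[
\Big|\int_{\lambda}^{\infty}e^{-zs^{2}}\dd s\Big|=\Big|\frac{e^{-z\lambda^{2}}}{\sqrt{z}}\int_{0}^{\infty}e^{-2\lambda\sqrt{z}s-s^{2}}\dd s\Big|\leq k^{-1/2}e^{-\kappa\lambda^{2}}.
\]
The cut-off $\chi$ changes the integrals over hyperplanes and half-spaces by $O(e^{\kappa(R_{1}^{2}-R_{4}^{2})})$, which is $\alpha\,O(k^{-\infty})$ for $|\lambda|\leq R_{3}$. On the support of the fixed function $Y$ we have $1/\alpha=O(k^{-\infty})$. Altogether $Z=0$ for $|\lambda|\geq R_{3}$, and
\begin{equation}
|Z|\leq C\alpha k^{-n/2},\qquad|Z_{\lambda}|\leq C\alpha k^{-(n-1)/2},\qquad|\nabla_{\omega}Z|=\alpha\,O(k^{-\infty}). \label{Z}
\end{equation}

\textit{The bending.} We use the variables $v=|x|^{2}$ and $u=v-\lambda^{2}$. Choose a smooth function $\beta(u)$ supported in $[k^{-1/4},k^{-1/8}]$ such that $0\leq\beta\leq1/u$, $|\beta^{(m)}|\leq C_{m}u^{-1-m}$, and $\beta=1/u$ on $[2k^{-1/4},k^{-1/8}/2]$. Put
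\[
b(v,\lambda)=\beta(v-\lambda^{2})\cos(kv+\vartheta).
\]
With derivatives taken in the independent variables $v,\lambda$, we have on the support of $b$
\begin{equation}
|b|\leq1/u,\qquad|b_{\lambda}|\leq C/u^{2},\qquad|b_{v}|\leq Ck/u,\qquad|b_{v\lambda}|\leq Ck/u^{2}. \label{b}
\end{equation}
Let $|\lambda|\leq R_{3}$ and $|t|\leq1/k$. For large $k$ the support of $b$ lies in $|x|<R_{4}$, and there $w_{\ast}$ equals
\[
W(v)=e^{\kappa(R_{1}^{2}-v)}\cos(kv+\vartheta)=\alpha e^{-\kappa u}\cos(kv+\vartheta).
\]
Writing $\langle x,\omega\rangle=\lambda-s$ and integrating over the directions of $x^{\perp}$ we get
\[
Q(t,\lambda)\doteq H_{tb}w_{\ast}-Hw_{\ast}=\frac{|S^{n-2}|}{2}\int W(v)\int_{0}^{tb(v,\lambda)}\big(v-(\lambda-s)^{2}\big)^{(n-3)/2}\dd s\,\dd v .
\]
Here $|s|\leq k^{-3/4}$, so $v-(\lambda-s)^{2}$ lies between $u/2$ and $2u$. Also $\kappa u\leq1$. Since $n\geq3$,
\begin{equation}
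Q_{t}\geq c\,\alpha k^{-(n-3)/8}\int\beta(u)\cos^{2}(k(u+\lambda^{2})+\vartheta)\,\dd u\geq c_{1}\alpha k^{-(n-3)/8}\log k. \label{Qt}
\end{equation}
For the last step write $2\cos^{2}y=1+\cos2y$. The oscillating part contributes $O(k^{-3/4})$ after an integration by parts.

The factor $W(v)$ does not depend on $\lambda$. Differentiating the upper limit and the integrand of the inner integral, we obtain from (\ref{b})
\begin{equation}
|Q_{\lambda}|\leq C\alpha|t|\int_{k^{-1/4}}^{\infty}\frac{\dd u}{u^{2}}=C\alpha|t|k^{1/4}. \label{Ql}
\end{equation}
By (\ref{Z}) and (\ref{Qt}) the equation $Q(t,\lambda)=-Z(\sigma)$ has a unique solution $t=t(\sigma)$ with $|t|<1/k$. It is smooth, it vanishes where $Z$ does, and it extends by zero to a smooth function on $\Sigma$. Moreover
\[
|t|\leq Ck^{-3(n+1)/8}\leq Ck^{-3/2},\qquad|\nabla_{\omega}t|=O(k^{-\infty}),
\]
and by (\ref{Z}), (\ref{Qt}), (\ref{Ql})
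\[
|t_{\lambda}|\leq\frac{|Q_{\lambda}|+|Z_{\lambda}|}{Q_{t}}\leq C\,\frac{k^{-(n+2)/4}+k^{-(3n-1)/8}}{\log k}\leq\frac{C}{k\log k}.
\]

\textit{Smallness.} Let $h=h_{\ast}=t(\sigma)b(|x|^{2},\lambda)$. By (\ref{b}),
\[
|h|\leq Ck^{-5/4},\quad|h_{v}|\leq Ck^{-1/4},\quad|h_{\lambda}|\leq Ck^{-3/4},\quad u|h_{v\lambda}|\leq\frac{C}{\log k}+Ck^{-1/4},
\]
and $\nabla_{\omega}h$, $\nabla_{x}\nabla_{\omega}h$ are $O(k^{-\infty})$. This gives the first condition of $\delta$-smallness for large $k$.

For the second condition take a point $x\in F(\sigma)$ in the support of $h$. There
\[
|x^{\perp}|^{2}=v-(\lambda-h)^{2}\leq2u,\qquad|\nabla_{\omega}h|\leq u^{1/2}.
\]
The vector $\mathbf{n}=\omega+2h_{v}x$ is normal to $F(\sigma)$, and
\[
(1+2h_{v}\langle x,\omega\rangle)\,x=x^{\perp}+\langle x,\omega\rangle\mathbf{n}.
\]
Hence the tangential part of $x$ has length at most $2|x^{\perp}|$, that is, $|\nabla_{F}v|\leq4|x^{\perp}|$. It follows that
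\[
(|x^{\perp}|+|\nabla_{\omega}h|)\,|\nabla_{F}h_{\lambda}|\leq Cu|h_{v\lambda}|\rightarrow0
\]
uniformly as $k\rightarrow\infty$. $\blacktriangleright$

\medskip
\textbf{Proof of Theorem \ref{C}.} For large $j$ let $m_{j}$ be the largest integer $m\leq j$ such that $\Vert E_{j}\Vert_{C^{m}}\leq\eps_{j}^{2m}$. By Lemma \ref{L}(a), $m_{j}\rightarrow\infty$. Put $\gamma_{j}=\eps_{j}^{m_{j}}\leq1$. The sequences $\gamma_{j}$, $\gamma_{j}I_{j+1}$ and $E_{j}/\gamma_{j}$ are negligible.

Fix a small $\delta>0$ and a large index $l$. Apply Lemma \ref{K} with $r=r_{l-1}$, $R=r_{l}$, $Y=I_{l}$, and with $\delta$ replaced by a number $\delta_{1}\leq\delta$. Define
\[
Y_{l}=-\gamma_{l}I_{l+1}-E_{\ast},\qquad Y_{j}=-\gamma_{j}I_{j+1}-E_{j-1}/\gamma_{j-1}\quad(j>l).
\]
Each $Y_{j}$ vanishes for $|\lambda|\geq r_{j}$. Choose first $l$ large and then $\delta_{1}$ small. Then Lemma \ref{L}(b) applies to every $Y_{j}$, $j\geq l$. It gives a negligible sequence $h_{j}=t_{j}w_{j}$ with
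\[
H_{h_{j}}w_{j}=Hw_{j}+Y_{j},
\]
and the $C^{2}$ norms of all $h_j$ are so small that these functions are $\delta$-small. Put $a_{l}=1$, $a_{j+1}=\gamma_{j}a_{j}$ and
\[
f=w_{\ast}+\sum_{j\geq l}a_{j}w_{j},\qquad h=h_{\ast}+\sum_{j\geq l}h_{j}.
\]
The terms of both series are negligible, so $f$ and $h$ are smooth and vanish for $|x|\geq1$. The terms are supported in the ball $|x|<r_l$ and in the disjoint shells $r_j<|x|<r_{j+1}$, respectively. Hence $f\neq0$, the function $h$ is $\delta$-small, and
\begin{align*}
H_{h}f&=H_{h_{\ast}}w_{\ast}+\sum_{j\geq l}a_{j}H_{h_{j}}w_{j}\\
&=E_{\ast}-I_{l}+\sum_{j\geq l}a_{j}(I_{j}+E_{j})-\sum_{j\geq l}a_{j+1}I_{j+1}-E_{\ast}-\sum_{j>l}a_{j-1}E_{j-1}=0 .
\end{align*}
The function $\psi$ of Lemma \ref{G} is regular, and $Mf=0$ by (\ref{half}). $\blacktriangleright$

\medskip
The layers exist for $n=2$ as well. They show that the uniqueness in Theorem \ref{R} is a global property.

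\begin{corollary}
\label{S}There are a smooth regular function $\psi$ in $\R^{2}\times S^{1}$, a closed disc $\Delta$ and a nonzero function $f\in C_{0}^{\infty}(\R^{2}\setminus\Delta)$ such that $Mf(\sigma)=0$ for every curve $F(\sigma)$ that does not meet $\Delta$.
\end{corollary}

\textbf{Proof.} Repeat the last proof with $w_{\ast}$, $h_{\ast}$ and $E_{\ast}$ replaced by zero. Then $H_{h}f=I_{l}$, so $Mf=0$ for $|\lambda|>r_{l-1}$. Both $f$ and $h$ vanish near the disc $\Delta=\{|x|\leq r_{l-1}\}$. For $|\lambda|\leq r_{l-1}$ the curve $F(\sigma)$ therefore contains the point $\lambda\omega\in\Delta$. $\blacktriangleright$

\end{document}
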